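\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\arxiv}[1]{{\tt arXiv:#1}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lift}{\operatorname{Lift}}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
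\newcommand{\G}{\mathcal G}
\newcommand{\Sg}{\mathcal S}
\newcommand{\PP}{\mathcal P}
\newcommand{\MM}{\mathfrak M}
\newcommand{\B}{\mathbf B}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\unit}{\mathbf 1}
\renewcommand{\k}{\Bbbk}

\begin{document}

\title{Supercategories in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 18D20, 18M15, 18N65.}

\begin{abstract}
Brundan and Ellis proved that every 2-supercategory has a universal completion under parity shifts, and that a complete one amounts to a linear 2-category with a fermion in its Drinfeld center. We prove this for weak $n$-categories, for every $n$, together with the corresponding statements for functors and all higher transformations. The amount of data needed does not grow with $n$. More generally, we replace the two parities by any $\E_n$-monoidal category $\G$, enriched in any presentably symmetric monoidal $\infty$-category, and identify the $\G$-graded $n$-categories having compatible shifts with the modules over the $(n-1)$-fold delooping of $\G$. The resulting completion is idempotent exactly when the objects of $\G$ have duals.
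\end{abstract}

\maketitle

\section{Introduction}

\noindent
1.1.
Many of the categories met in representation theory are graded. A grading can be recorded in two ways: one may allow morphisms of all degrees, or one may keep only degree zero and remember the shift functors. Here are three examples.
\begin{itemize}
\item
A category enriched in $\Z$-graded modules, in which every object can be shifted, is the same as a linear category with an autoequivalence. This is an instance of the classical correspondence between tensored enriched categories and module categories \cite{GP,JK}.
\item
The odd Temperley-Lieb supercategory \cite{BE} and the super Kac-Moody 2-categories \cite{BE2} obey an interchange law with a Koszul sign. Ellis and Lauda \cite{EL} use instead a linear 2-category with a parity shift, and the sign appears when the shift crosses itself.
\item
In a monoidal category enriched in a braided category $\G$, the braiding takes the place of the sign. Under rigidity and adjointness hypotheses, Morrison and Penneys \cite{MP} encode such an enrichment by a braided oplax functor from $\G$ to the Drinfeld center of the underlying monoidal category.
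\end{itemize}
The main theorem of Brundan and Ellis \cite[Theorems 1.9, 1.15, 4.9 and 5.5]{BE} explains the second example, and it has two halves. First, parity shifts can be adjoined to a 2-supercategory in a universal way, by taking its {\em $\Pi$-envelope}. Second, once the shifts are present, the odd 2-morphisms can be recovered from the even ones and a central object.

The proof in \cite{BE} checks coherence diagrams one at a time, and stops at dimension two. Yet higher dimensions occur already in that paper: 2-supercategories form a 3-supercategory, and their Drinfeld centers are braided. In this article we prove both halves in every dimension and for every grading category.

\vspace{2mm}
\noindent
1.2.
We begin with the super case. For a presentably monoidal $\infty$-category $\U$, let $\Cat(\U)$ be the $\infty$-category of small $\U$-enriched categories of Gepner and Haugseng \cite{GH}. In it, the fully faithful and essentially surjective functors are the equivalences. If $\U$ is presentably $\E_m$-monoidal then $\Cat(\U)$ is presentably $\E_{m-1}$-monoidal \cite{H2}. So we may set $\Cat_0(\U):=\U$ and $\Cat_n(\U):=\Cat(\Cat_{n-1}(\U))$ for $n\leq m$. Objects of $\Cat_n(\U)$ are weak $n$-categories whose $n$-morphisms form objects of $\U$. The $\U$-categories consisting of $(n-1)$-morphisms and $n$-morphisms will be called the {\em top hom categories}. Let $\k$ be any commutative ring.

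\begin{definition}\label{defsuper}
(i) A {\em linear $n$-category} is an object of $\Cat_n(\U)$, where $\U$ is the ordinary category of $\k$-modules. An {\em $n$-supercategory} is defined in the same way using $\Z/2$-graded $\k$-modules, even maps and the Koszul sign rule. Discarding the odd $n$-morphisms of an $n$-supercategory $A$ gives its {\em underlying} linear $n$-category $\underline{A}$.

(ii) An $n$-supercategory is {\em $\Pi$-complete} if each of its $(n-1)$-morphisms is the source of an invertible odd $n$-morphism.

(iii) For linear $n$-categories $C$ and $C'$, let $\Fun(C,C')$ be the internal hom, that is, the linear $n$-category of functors, strong transformations, modifications, and so on. The {\em centralizer} of $F:C\to C'$ is the linear 1-category
$$
Z(F):=\Omega^{n-1}_F\Fun(C,C').
$$
Here one takes endomorphisms of $F$, then endomorphisms of the identity of $F$, and so on, $n-1$ times in all. It is monoidal if $n\geq 2$. The {\em center} of $C$ is $Z(C):=Z(\id_C)$. For $n=2$ this is the Drinfeld center, which is braided, and for $n\geq 3$ it is symmetric. Composing with $F$ gives functors $Z(C)\to Z(F)\leftarrow Z(C')$, written $z\mapsto Fz$ and $z'\mapsto z'F$.

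(iv) A {\em fermion} in a linear monoidal category with braiding $c$ is an object $\pi$ with $c_{\pi,\pi}=-1$, together with an isomorphism $\xi:\pi\otimes\pi\to\unit$.
\end{definition}

For $n=1,2$, part (i) gives the supercategories and weak 2-supercategories of \cite{BE}, considered up to equivalence. The $\Pi$-complete ones are those that can be made into $\Pi$-(2-)supercategories.

\begin{theorem}\label{super}
Let $n\geq 2$.
\begin{itemize}
\item[(i)] The full inclusion of the $\Pi$-complete $n$-supercategories has a left adjoint $A\mapsto A_\pi$, which takes the $\Pi$-envelope of each top hom category. If $A'$ is $\Pi$-complete, restriction is an equivalence from the $n$-supercategory of superfunctors $A_\pi\to A'$ to that of superfunctors $A\to A'$.
\item[(ii)] For a linear $n$-category $C$, the space of $\Pi$-complete $n$-supercategories $A$ equipped with an equivalence $\underline{A}\simeq C$ is the groupoid of fermions in $Z(C)$.
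\item[(iii)] Let $A$ and $A'$ correspond to $(C,\pi,\xi)$ and $(C',\pi',\xi')$. The space of lifts of a linear functor $F:C\to C'$ to a superfunctor $A\to A'$ is the set of isomorphisms $j:\pi'F\to F\pi$ in $Z(F)$ such that $F\xi\circ(j\otimes j)=\xi'F$.
\item[(iv)] For two such lifts $(F,j_F)$ and $(G,j_G)$, the underlying linear $(n-1)$-category of transformations between them is a full subcategory of that of all transformations $x:F\Rightarrow G$. It is cut out by the single equation $x\,j_F=j_G\,x$ displayed in (\ref{square}).
\end{itemize}
\end{theorem}

Thus the data found in \cite[Definition 5.2]{BE} suffices in all dimensions: no further coherence appears as $n$ grows.

\vspace{2mm}
\noindent
1.3.
Now let $\V$ be any presentably symmetric monoidal $\infty$-category, such as $\k$-modules, a derived category, spaces or spectra. Write $\V_n:=\Cat_n(\V)$. Centers and centralizers are defined in $\V_n$ as above. Fix a positive integer $n$ and a small $\E_m$-monoidal $\V$-category $\G$, where $n\leq m\leq\infty$. For an ordinary category $\G$, it is enough to be monoidal if $n=1$, braided if $n=2$, and symmetric if $n\geq 3$. Let $\W$ be the category of $\V$-valued presheaves on $\G$ with Day convolution, and let $\Hom_\W(w,-)$ be the right adjoint of $w\otimes-$.

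\begin{definition}\label{defgraded}
(i) A {\em $\G$-graded $n$-category} is an object $A$ of $\Cat_n(\W)$. Evaluating presheaves at the unit of $\G$ gives its {\em underlying $n$-category} $\underline{A}\in\V_n$. (For $n=1$ this notion goes back to Wood \cite{W}.)

(ii) Let $n=1$, $a\in A$ and $g\in\G$. A {\em tensor} of $a$ by $g$ is an object $a\otimes g$ with a map $g\to A(a,a\otimes g)$ that induces equivalences
$$
A(a\otimes g,b)\stackrel{\sim}{\rightarrow}\Hom_\W(g,A(a,b))
$$
for all $b\in A$. We call $A$ {\em tensored} if all these tensors exist. A multifunctor $A_1\otimes\cdots\otimes A_r\to A$ between tensored categories is {\em tensored} if it preserves them in each variable separately.

(iii) For $n>1$, we call $A$ {\em tensored} if its hom $(n-1)$-categories and its composition bifunctors are tensored. A multifunctor is {\em tensored} if all the multifunctors it induces on hom $(n-1)$-categories are tensored.

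(iv) We say that $\G$ {\em has duals} if for each $g\in\G$ there are $g^\vee\in\W$ and maps $\unit\to g^\vee\otimes g$ and $g\otimes g^\vee\to\unit$ satisfying the zigzag identities.
\end{definition}

Tensors are the shifts of this theory. For example, a $\G$-graded 2-category is tensored if its hom categories have tensors and whiskering on either side preserves them.

The delooping $\B^{n-1}\G\in\V_n$ has a single cell in each dimension below $n-1$, and its top hom category is $\G$. It is an $\E_{m-n+1}$-algebra in $\V_n$. Both $\Cat_n(\W)$ and the category of right $\B^{n-1}\G$-modules are acted on by $\V_n$. We denote the resulting $\V_n$-valued internal homs by $\Fun$ and $\Fun_\G$, respectively. The following is the main result.

\begin{theorem}\label{main}
There is an adjunction
$$
L_n:\Cat_n(\W)\rightleftarrows\Mod_{\B^{n-1}\G}(\V_n):D_n
$$
in which $L_n$ is $\E_{m-n}$-monoidal and compatible with the $\V_n$-actions, and $N\mapsto\underline{D_nN}$ is the forgetful functor. It has the following properties.
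\begin{itemize}
\item[(i)] The functor $D_n$ is an equivalence onto the subcategory of tensored $\G$-graded $n$-categories and tensored functors.
\item[(ii)] The functor $D_n$ is fully faithful if and only if $\G$ has duals.
\item[(iii)] Suppose that $\G$ has duals. Then $A$ is tensored as soon as its top hom categories are. Moreover,
$$
\Fun_\G(N,N')\simeq\Fun(D_nN,D_nN'),\qquad \Fun(D_nL_nA,A')\simeq\Fun(A,A')
$$
for all modules $N,N'$, all $A$, and all tensored $A'$.
\end{itemize}
\end{theorem}

We call $D_nL_nA$ the {\em envelope} of $A$. In \cite{BE}, superfunctors are not required to respect the shifts. By (ii), the theorem persists in that form for exactly those $\G$ that have duals. These include abelian groups with a bicharacter when $n=2$, and all rigid symmetric categories for any $n$.

A module over $\B^{n-1}\G$ involves coherence data in every dimension up to $n$. The next theorem eliminates it.

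\begin{theorem}\label{explicit}
For $C\in\V_n$, the space of $\B^{n-1}\G$-module structures on $C$ is the space of $\E_n$-monoidal functors $\Phi:\G\to Z(C)$.

Suppose now that $\V$ is the category of $\k$-modules and $n\geq 2$, so that $\Phi$ is simply a braided linear functor. Let $N=(C,\Phi)$ and $N'=(C',\Phi')$ be modules.
\begin{itemize}
\item[(i)] The space of lifts of $F:C\to C'$ to a module map is the set of monoidal natural isomorphisms $j_F:\Phi'F\Rightarrow F\Phi$ of functors $\G\to Z(F)$.
\item[(ii)] The functor $\Fun_\G(N,N')\to\Fun(C,C')$ is fully faithful on each hom $(n-1)$-category. A transformation $x:F\Rightarrow G$ is in the image if and only if the square (\ref{square}) commutes for each $g\in\G$.
\end{itemize}
\end{theorem}

Two consequences are proved below. For $n\geq 3$, the degree zero part of the center depends only on the underlying $n$-category, although this is false for $n=2$ (Corollary~\ref{center}). Also, Theorem~\ref{super}(ii) extends to monoidal, braided and $\E_r$-monoidal $n$-supercategories (Corollary~\ref{monoidal}).

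\vspace{2mm}
\noindent
1.4.
The article is organized as follows. Section 2 recalls the description of enriched categories as {\em marked modules} due to Reutter and Zetto \cite{RZ}, which is our main tool. Section 3 uses it to prove a multiplicative form of the one-dimensional theorem over an arbitrary base. Section 4 applies this $n$ times, over $n$ different bases, to obtain Theorem~\ref{main}. Theorem~\ref{explicit} is proved in Section 5, and Theorem~\ref{super} in Section 6.

Here is the closest earlier work. For $n=1$, Theorem~\ref{main}(i) is a form of the correspondence in \cite{GP,JK}, whose $\infty$-categorical theory is due to Heine \cite{He}. For $n=2$ and one object, Morrison, Penneys and Plavnik \cite[Theorem 1.2]{MPP} classify tensored enriched monoidal categories by central functors, assuming closedness. They also construct a completion, and relate its behavior to rigidity of the base. Functorial versions of the classification are in \cite{De,KYZZ}, and centers are studied in \cite{KZ,KYZZ}. Doni \cite{Do} identified categories enriched in $R$-modules with modules over $\B R$; Lemma~\ref{deloop} is the multiplicative version of this that is needed for iteration. The first sentence of Theorem~\ref{explicit} is a standard consequence of \cite{GH,L}; compare \cite{PPS}. The idea that fermionic structures are bosonic ones with a distinguished fermion is familiar in physics \cite{GK}, and in the theory of higher fusion categories the module picture is used as a definition \cite{JF}. To our knowledge, the comparison with iterated enrichment and the finite description of the functors and transformations are new for every $n\geq 3$, even for parity gradings. For general $\G$ they also appear to be new for $n=2$ with several objects.

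All transformations and monoidal functors in our theorems are strong. The oplax transformations allowed in \cite{BE} and the oplax central functors of \cite{MP} are not treated. The terminology compares as follows.
$$
\begin{array}{l|l}
\text{This article}&\text{Parity gradings, $n=2$, in \cite{BE}}\\
\hline
\text{$\G$-graded $n$-category}&\text{2-supercategory}\\
\text{Tensored $\G$-graded $n$-category}&\text{$\Pi$-2-supercategory}\\
\text{$\B^{n-1}\G$-module}&\text{$\Pi$-2-category}\\
\text{Envelope $D_nL_nA$}&\text{$\Pi$-envelope}\\
D_nN&\text{Associated $\Pi$-2-supercategory}
\end{array}
$$

\section{Marked modules}

We use the language of \cite{L}. Let $\PrL$ be the symmetric monoidal $\infty$-category of presentable $\infty$-categories and colimit-preserving functors. In this section and the next, $\U$ is presentably symmetric monoidal, and $0\leq k\leq\infty$. An {\em $\E_k$-algebra over $\U$} is an $\E_k$-algebra in $\Mod_\U(\PrL)$. For $k=0$ this is a $\U$-module with a distinguished object.

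For any presentably monoidal $\W$, a {\em $\W$-module} means a right module in $\PrL$. In particular, morphisms of $\W$-modules preserve colimits. For an object $x$ of a $\W$-module, let $\Hom_\W(x,-)$ be the right adjoint of $w\mapsto xw$. The object $x$ is {\em $\W$-atomic} if this functor preserves colimits and the maps $\Hom_\W(x,x')\otimes w\to\Hom_\W(x,x'w)$ are equivalences.

We need two facts from \cite[\S4.8.5 and \S5.1.2]{L}. If $R$ is an $\E_{k+1}$-algebra in a cocomplete symmetric monoidal $\infty$-category $\mathcal X$ whose tensor product preserves colimits in each variable, then $\Mod_R(\mathcal X)$ is an $\E_k$-algebra among cocomplete $\mathcal X$-modules, functorially in $(\mathcal X,R)$ by extension of scalars. Moreover, $R\mapsto\Mod_R(\U)$ is a fully faithful functor from $\E_{k+1}$-algebras in $\U$ to $\E_k$-algebras over $\U$, and its right adjoint takes endomorphisms of the unit.

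\begin{definition}
Let $\MM(\W)$ be the $\infty$-category of pairs $(M,X)$, where $M$ is a $\W$-module and $X$ is a small set of equivalence classes of objects of $M$, called {\em marked}. Its morphisms are the morphisms of $\W$-modules that preserve marked objects.
\end{definition}

Thus $\MM(\W)$ is the Grothendieck construction of a functor from $\W$-modules to posets. Colimits in it are colimits of modules, marked by the union of the images of the markings. The category $\MM(\U)$ is symmetric monoidal, with
$$
(M,X)\otimes(M',X')=(M\otimes_\U M',X\boxtimes X').
$$
Indeed, the functor to posets is lax symmetric monoidal, and this involves no higher coherence. The tensor product preserves colimits in each variable. Since preserving markings is a property, an algebra or module in $\MM(\U)$ is just an algebra or module in $\Mod_\U(\PrL)$ with markings that are preserved by the operations.

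In particular, an $\E_{k+1}$-algebra $\W$ over $\U$ gives an $\E_{k+1}$-algebra $\W^\flat:=(\W,\{\unit\})$ in $\MM(\U)$, and
\begin{equation}\label{flat}
\MM(\W)=\Mod_{\W^\flat}(\MM(\U)).
\end{equation}
This makes $\MM(\W)$ an $\E_k$-monoidal $\MM(\U)$-module. For $k\geq 1$, its tensor product is $(M\otimes_\W M',X\boxtimes X')$.

For $A\in\Cat(\W)$, let $\PP_\W(A)$ be the $\W$-module of enriched presheaves and $y$ be the Yoneda embedding. Parts (i), (iii) and (iv) of the next theorem restate the main results of \cite[\S1]{RZ}. Part (ii) is the universal property of presheaves \cite[6.4.4]{Hi}, in the form given in \cite[\S2]{BM}.

\begin{theorem}\label{rz}
Let $\W$ be presentably monoidal.
\begin{itemize}
\item[(i)] The functor $A\mapsto(\PP_\W(A),y(A))$ identifies $\Cat(\W)$ with the full subcategory of $\MM(\W)$ on the pairs $(M,X)$ such that $X$ consists of $\W$-atomic objects and generates $M$ under colimits and the $\W$-action.
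\item[(ii)] This inclusion has a right adjoint. It sends $(M,X)$ to the $\W$-category $M_X$ with objects $X$ and hom objects $\Hom_\W(x,x')$.
\item[(iii)] If $\W$ is an $\E_{k+1}$-algebra over $\U$, the structure of $\Cat(\W)$ as an $\E_k$-algebra over $\Cat(\U)$ is the restriction of the one given by (\ref{flat}).
\item[(iv)] For a colimit-preserving monoidal functor $\varphi:\W\to\W'$, extension of scalars restricts to the functor $\varphi_*:\Cat(\W)\to\Cat(\W')$ that applies $\varphi$ to hom objects.
\end{itemize}
\end{theorem}

Consequently, if $\varphi$ is a morphism of $\E_{k+1}$-algebras over $\U$, then $\varphi_*$ is a morphism of $\E_k$-algebras over $\Cat(\U)$. If $\rho$ is the right adjoint of $\varphi$, the right adjoint $\rho_*$ of $\varphi_*$ applies $\rho$ to hom objects, and the unit and counit are induced by those of $(\varphi,\rho)$; see \cite[\S5.7]{GH}. Since $\Map(\unit,\rho\,-)\simeq\Map(\unit,-)$, the functor $\rho_*$ does not change the space of objects.

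\begin{definition}\label{defB}
For an $\E_{k+1}$-algebra $R$ in $\U$, its {\em delooping} is the $\E_k$-algebra $\B R:=(\Mod_R(\U),\{R\})$ in $\Cat(\U)$.
\end{definition}

This is the category with one object whose endomorphism algebra is $R$. Maps of $\E_k$-algebras preserve units, so the marking places no condition on algebra maps out of $\B R$. We recover the adjunction
\begin{equation}\label{loop}
\B:\Alg_{\E_{k+1}}(\U)\rightleftarrows\Alg_{\E_k}(\Cat(\U)):\Omega
\end{equation}
of \cite[\S6.3]{GH}, where $\Omega$ takes endomorphisms of the unit. The functor $\B$ is fully faithful, and its image consists of the algebras all of whose objects are equivalent to the unit.

\section{Envelopes}

Let $\G$ be an $\E_{k+1}$-algebra in $\Cat(\U)$. By Theorem~\ref{rz}, we may write $\G=(\W,\G_0)$, where $\W=\PP_\U(\G)$ is an $\E_{k+1}$-algebra over $\U$ and $\G_0$ is the set of representable presheaves. A $\G$-module in $\MM(\U)$ is a pair $(M,X)\in\MM(\W)$ with $X\G_0\subseteq X$. It lies in $\Mod_\G(\Cat(\U))$ if and only if $X$ consists of $\U$-atomic objects that generate $M$ over $\U$. So the two categories to be compared, $\Cat(\W)$ and $\Mod_\G(\Cat(\U))$, are both full subcategories of $\MM(\W)$.

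\begin{lemma}\label{atomic}
Let $x$ be a $\W$-atomic object of a $\W$-module, and $g\in\G_0$.
\begin{itemize}
\item[(i)] The object $xg$ is $\U$-atomic.
\item[(ii)] The object $g\in\W$ is $\W$-atomic if and only if it has a dual as in Definition~\ref{defgraded}(iv). In that case $xg$ is $\W$-atomic.
\end{itemize}
\end{lemma}

\begin{proof}
Composing right adjoints gives
$$
\Hom_\U(xg,-)\simeq\Hom_\U(g,\Hom_\W(x,-)),
$$
compatibly with the $\U$-actions. Since $g$ is $\U$-atomic, this proves (i). The same formula with $\W$ in place of $\U$ proves the last assertion of (ii). Finally, $g$ is $\W$-atomic if and only if $g\otimes-$ has a right adjoint among the endomorphisms of the $\W$-module $\W$. These endomorphisms form the monoidal category $\W$, so such an adjoint is the same as a dual.
\end{proof}

\begin{lemma}\label{adj}
The formulae $L(M,X):=(M,X\G_0)$ and $D(M,X):=M_X$ define an adjunction
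$$
L:\Cat(\W)\rightleftarrows\Mod_\G(\Cat(\U)):D
$$
in which $L$ is a morphism of $\E_k$-algebras over $\Cat(\U)$. The functor $N\mapsto\underline{DN}$ is the forgetful functor. In particular, $D$ is conservative.
\end{lemma}

\begin{proof}
The identity of $\W$ is a map of $\E_{k+1}$-algebras $\W^\flat\to\G$ in $\MM(\U)$. Extension of scalars along it is $\E_k$-monoidal and compatible with the $\MM(\U)$-actions. It is left adjoint to the inclusion $\Mod_\G(\MM(\U))\subseteq\MM(\W)$, so it sends $(M,X)$ to $(M,X\G_0)$.

Let $(M,X)\in\Cat(\W)$. The objects of $X\G_0$ are $\U$-atomic by Lemma~\ref{atomic}(i). They generate $M$ over $\U$, because $\G_0$ generates $\W$ over $\U$. Hence extension of scalars restricts to a functor $L$ as stated. By Theorem~\ref{rz}(ii)--(iii), the inclusion $\Cat(\U)\subseteq\MM(\U)$ is symmetric monoidal and preserves colimits. So the target of $L$, like its source, carries the restricted monoidal structure and action, and $L$ preserves these. Its right adjoint is given by Theorem~\ref{rz}(ii).

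Since $L$ is a morphism of algebras, the composite $\Cat(\U)\to\Cat(\W)\to\Mod_\G(\Cat(\U))$ is the unit map, that is, the free module functor. Passing to right adjoints identifies $\underline{DN}$.
\end{proof}

As a right adjoint, $D$ is lax $\E_k$-monoidal. Call a lax $\E_k$-monoidal functor an {\em embedding} if it is an inclusion of path components on the space of objects and on every space of multimorphisms. Equivalently, the associated map of $\infty$-operads is a monomorphism.

\begin{theorem}\label{one}
The functor $D$ is an embedding. Its image consists of the tensored $\W$-categories and the tensored multifunctors.
\end{theorem}

\begin{proof}
Let $N=(M,X)$ be a $\G$-module in $\Cat(\U)$. For $x\in X$ and $g\in\G_0$, the object $xg$ is marked and $\Hom_\W(xg,-)\simeq\Hom_\W(g,\Hom_\W(x,-))$. So $DN$ is tensored. As tensors are unique by the Yoneda lemma, we see more precisely that
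\begin{equation}\label{test}
g\to\Hom_\W(x,x')\text{ is a tensor in }DN\quad\Longleftrightarrow\quad xg\to x'\text{ is invertible}.
\end{equation}

Conversely, let $A$ be tensored, and $P:=\PP_\W(A)$. Its tensors give a small set $S$ of maps $y(a)g\to y(a\otimes g)$ in $P$. Call $p\in P$ {\em local} if $\Hom_\W(s,p)$ is an equivalence for all $s\in S$. This says that $\Map(sw,p)$ is an equivalence for all $s\in S$ and $w\in\W$, and it suffices to take $w$ in a small generating set. So the local objects form an accessible localization $\lambda:P\to P'$. The maps inverted by $\lambda$ are stable under the $\W$-action, since the generating maps $sw$ are. Hence $\lambda$ is a morphism of $\W$-modules \cite[Proposition 2.2.1.9]{L}, and it is the universal one that inverts $S$.

The functors $\Hom_\U(h,-)$ for $h\in\G_0$ are jointly conservative on $\W$. Therefore $p$ is local if and only if $\Hom_\U(sh,p)$ is an equivalence for all $s\in S$ and $h\in\G_0$. The source and target of $sh$ are $\U$-atomic by Lemma~\ref{atomic}(i). It follows that $P'$ is closed in $P$ under colimits and the $\U$-action. The representable presheaves are local by the definition of a tensor. They are $\U$-atomic in $P$, hence also in $P'$. Since $\lambda(y(a)g)\simeq y(a\otimes g)$, they are stable under the action of $\G_0$ on $P'$, and they generate $P'$ over $\U$. Thus
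$$
TA:=(P',y(A))
$$
is a $\G$-module in $\Cat(\U)$, and $\lambda:LA\to TA$ is a module map that is surjective on marked objects. Its adjoint $A\to DTA$ is an equivalence, because hom objects between local objects are the same in $P$ and $P'$. So $A$ is in the image of $D$. By (\ref{test}), a map $LA\to N$ factors through $\lambda$ if and only if its adjoint $A\to DN$ is tensored, and the factorization is then unique.

Apply this to the identity of $A=DN$. The counit factors as $LDN\to TDN\to N$, and $D$ inverts the second map by the triangle identity. As $D$ is conservative, the second map is an equivalence. Thus the counit is the localization $\lambda$. It follows that $\Map(N,N')\to\Map(DN,DN')$ is the inclusion of the tensored functors. Every equivalence $DN\simeq DN'$ is tensored, so it comes from a unique map $N\to N'$, which is an equivalence by conservativity. Hence $D$ is an inclusion of components on spaces of objects.

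It remains to consider multifunctors. Write $\lambda_i:P_i\to P_i'$ for the counit at $N_i$, which inverts a set $S_i$. By adjunction, the map
$$
\Map(N_1\otimes\cdots\otimes N_r,N)\to\Map(DN_1\otimes\cdots\otimes DN_r,DN)
$$
is precomposition with $\lambda_1\otimes\cdots\otimes\lambda_r$. For $r=0$ it is an equivalence. In general, $\lambda_i$ is a pushout of copies of the map from the free $\W$-module on an arrow to the free $\W$-module on an equivalence, and $\otimes_\W$ preserves colimits in each variable. So a morphism $f:P_i\otimes_\W Q\to M$ factors through $P_i'\otimes_\W Q$ if and only if the transformations $f(s\boxtimes-)$ are invertible for $s\in S_i$, and then it factors uniquely. These are transformations between morphisms of $\W$-modules, so they may be tested on generators of $Q$. The same holds with $P_i$ in any position. Treating the factors in turn, we find that a map factors, uniquely, through $\lambda_1\otimes\cdots\otimes\lambda_r$ if and only if it inverts $S_i$ in the $i$th variable whenever the other variables are representable. Markings are preserved, as each $\lambda_i$ is surjective on them. By (\ref{test}), the condition says that the multifunctor is tensored.
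\end{proof}

\begin{corollary}\label{duals}
The following are equivalent:
\begin{itemize}
\item[(i)] $\G$ has duals;
\item[(ii)] every functor between tensored $\W$-categories is tensored;
\item[(iii)] the counit $LD\G\to\G$ is an equivalence.
\end{itemize}
\end{corollary}

\begin{proof}
Assume (i), and keep the notation of the last proof. Each $s\in S$ is a map between $\W$-atomic objects by Lemma~\ref{atomic}(ii). So the local objects are closed under colimits and the $\W$-action. They include the representables, hence $P'=P$. Thus the counit is an equivalence and $D$ is fully faithful. By Theorem~\ref{one} this is equivalent to (ii), and it implies (iii).

If (iii) holds, we have an equivalence of $\W$-modules $\PP_\W(D\G)\to\W$ sending $y(g)$ to $g$. So every $g\in\G_0$ is $\W$-atomic, and (i) follows from Lemma~\ref{atomic}(ii).
\end{proof}

\section{Deloopings}

Two lemmas take us from one dimension to the next. The first refines the equivalence of Doni \cite{Do}.

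\begin{lemma}\label{deloop}
Let $R$ be an $\E_{k+2}$-algebra in a presentably symmetric monoidal $\infty$-category $\U$. Then
$$
\Cat(\Mod_R(\U))\simeq\Mod_{\B R}(\Cat(\U))
$$
as $\E_k$-algebras over $\Cat(\U)$.
\end{lemma}

\begin{proof}
Apply Section 3 to $\G=\B R$, for which $\W=\Mod_R(\U)$ by Definition~\ref{defB}. The only object of $\G$ is the unit, so all $\W$-categories and all functors are tensored. By Theorem~\ref{one}, $D$ is an equivalence. Hence so is $L$, which is a morphism of algebras by Lemma~\ref{adj}.
\end{proof}

\begin{lemma}\label{iterate}
Let $\varphi:\U\to\U'$ be a morphism of presentably $\E_{k+1}$-monoidal $\infty$-categories whose right adjoint $\rho$ is an embedding. Then $\rho_*:\Cat(\U')\to\Cat(\U)$ is an embedding. A $\U$-category is in its image if and only if its hom objects and composition maps are in the image of $\rho$. A multifunctor between such categories is in the image if and only if the multimorphisms it induces on hom objects are in the image of $\rho$.
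\end{lemma}

\begin{proof}
A functor factors through a monomorphism of $\infty$-categories if and only if it does so on objects and morphisms, and then the factorization is unique. We apply this twice, using the description of enriched categories in \cite[\S\S2--3]{H2}.

A $\U$-category with space of objects $X$ is an algebra $\Delta_X^\op\to\U^\otimes$ over $\Delta^\op$ whose underlying Segal space is complete. The functor $\rho_*$ is composition with $\rho$, which does not change that Segal space. So the space of lifts of a $\U$-category along $\rho_*$ is empty or contractible. The morphisms of $\Delta_X^\op$ are sent to tuples of iterated composition and unit maps. Unit maps always lift, since $\Map(\unit,-)\simeq\Map(\unit,\rho\,-)$. This proves the assertions about objects.

Now fix an $r$-ary operation of $\E_k$, viewed as an arrow $\Delta^1\to\E_k^\otimes$. It determines a monoidal functor $\mu:\U^r\to\U$. Let $\U_\mu$ be the pullback of the $\E_{k+1}$-monoidal $\infty$-category $\U$ along
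$$
\Delta^1\times\Delta^\op\to\E_k^\otimes\times\E_1^\otimes\to\E_{k+1}^\otimes,
$$
and define $\U'_\mu$ similarly. A multifunctor $(A_1,\dots,A_r)\to A$ for this operation consists of a map of spaces of objects $f:Y:=X_1\times\cdots\times X_r\to X$ and a map of $\Delta_Y^\op$-algebras $\mu\circ(A_1\boxtimes\cdots\boxtimes A_r)\to f^*A$. The latter is a functor $\Delta^1\times\Delta_Y^\op\to\U_\mu$ over $\Delta^1\times\Delta^\op$ with prescribed values at the two ends. Since $(\varphi,\rho)$ is an adjunction relative to $\E_{k+1}^\otimes$ \cite[\S7.3.2]{L}, the functor $\rho_*$ acts on such diagrams by composition with $\U'_\mu\to\U_\mu$. This map is a monomorphism, being a pullback of one. Every morphism of $\Delta^1\times\Delta_Y^\op$ is a composite of a morphism at one end and a morphism in the $\Delta^1$ direction. Those of the second kind are sent to tuples of the multimorphisms induced on hom objects. This proves the assertions about multifunctors.
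\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\U=\V$ in Lemma~\ref{adj} and apply $\Cat_{n-1}$. We obtain a morphism
\begin{equation}\label{first}
\Cat_n(\W)\to\Cat_{n-1}(\Mod_\G(\V_1))
\end{equation}
of $\E_{m-n}$-algebras over $\V_n$. Its right adjoint applies $D$ to the top hom categories.

For $1\leq i\leq n-1$, the object $\B^{i-1}\G$ is an $\E_{m-i+1}$-algebra in $\V_i$, and $m-i+1\geq 2$. So Lemma~\ref{deloop} gives an equivalence
$$
\Cat(\Mod_{\B^{i-1}\G}(\V_i))\simeq\Mod_{\B^i\G}(\V_{i+1})
$$
of $\E_{m-i-1}$-algebras over $\V_{i+1}$. By induction, the target of (\ref{first}) is equivalent to $\Mod_{\B^{n-1}\G}(\V_n)$ as an $\E_{m-n}$-algebra over $\V_n$. This defines $L_n$ and its right adjoint $D_n$. The composite of $L_n$ with $\V_n\to\Cat_n(\W)$ is the unit map, so $N\mapsto\underline{D_nN}$ is the forgetful functor, as in Lemma~\ref{adj}.

Part (i) follows from Theorem~\ref{one} and $n-1$ applications of Lemma~\ref{iterate}. The description of the image in that lemma is precisely the recursion in Definition~\ref{defgraded}(iii).

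Suppose that $\G$ has duals. By Corollary~\ref{duals} and induction on $n$, every multifunctor between tensored $n$-categories is tensored. So $D_n$ is fully faithful, and the conditions on composition in Definition~\ref{defgraded}(iii) are automatic. Conversely, suppose that $D_n$ is fully faithful. Then the counit is an equivalence at the unit object of $\Cat_{n-1}(\Mod_\G(\V_1))$. On the top hom category it is $LD\G\to\G$, so $\G$ has duals by Corollary~\ref{duals}. This proves (ii) and the first assertion of (iii).

Finally, $L_n$ commutes with the $\V_n$-actions, so $\Fun_\G(L_nA,N')\simeq\Fun(A,D_nN')$. If $\G$ has duals then $L_nD_n\simeq\id$, and both remaining equivalences follow.
\end{proof}

\section{Centers}

In this section we prove Theorem~\ref{explicit}. Write $R:=\B^{n-1}\G$. For an object $C$ of any $\V_n$-module, let $\End(C)\in\Alg(\V_n)$ be the universal algebra acting on $C$ on the right. By \cite[\S4.7.1]{L}, the $R$-module structures on $C$ are the algebra maps $R\to\End(C)$. Applying (\ref{loop}) $n-1$ times, we get that
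\begin{equation}\label{actions}
\{R\text{-module structures on }C\}\simeq\Map_{\E_n}(\G,\Omega^{n-1}\End(C)).
\end{equation}
For $C\in\V_n$ this is the first assertion of the theorem. (Our choice of side fixes one of the two mutually inverse braidings on the Drinfeld center.)

From now on $\V$ is the category of $\k$-modules, and $n\geq 2$ unless stated otherwise. Then $\V_1$ is the $(2,1)$-category of linear categories \cite{H1}. Its $\E_n$-algebras are the braided linear categories for $n=2$ and the symmetric ones for $n\geq 3$. In either case their morphisms are the braided functors \cite[\S5.1]{L}. Given modules $(C,\Phi)$ and $(C',\Phi')$, let $\Lift(F)$ be the space of lifts of $F:C\to C'$ to a module map.

\begin{lemma}\label{lifts}
The space $\Lift(F)$ is the set of monoidal natural isomorphisms $j_F:\Phi'F\Rightarrow F\Phi$. For a composite $FK$ of module maps, we have that
\begin{equation}\label{paste}
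j_{FK}=Fj_K\circ j_FK.
\end{equation}
\end{lemma}

\begin{proof}
View $F$ as an object of the $\V_n$-module of arrows in $\V_n$. An $R$-module structure on it consists of module structures on $C$ and $C'$ and a lift of $F$. As a pointed object,
$$
\End(F)\simeq\End(C)\times_{\Fun(C,C')}\End(C'),
$$
and the two projections are algebra maps. As $\Omega$ preserves limits, the $\E_n$-algebra $Y:=\Omega^{n-1}\End(F)$ has underlying monoidal category $Z(C)\times_{Z(F)}Z(C')$. Its objects are triples $(z,z',z'F\cong Fz)$. The projection $Y\to Z(C)\times Z(C')$ is braided and faithful. Therefore a monoidal functor $\G\to Y$ is braided if and only if its two projections are.

By (\ref{actions}), it follows that $\Lift(F)$ is the space of monoidal functors $\G\to Y$ lifting $(\Phi,\Phi')$. This is the set in the statement. By construction, $j_F$ is obtained by applying $\Omega^{n-1}$ to the pointed homotopy between two maps $R\to\Fun(C,C')$ that is adjoint to the square expressing that $F$ commutes with the actions. The square for $FK$ is the pasting of those for $F$ and $K$, which gives (\ref{paste}).
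\end{proof}

This proves Theorem~\ref{explicit}(i).

\begin{corollary}\label{restrict}
Let $K:C''\to C$ be a module map and $F:C\to C'$ be a linear functor. If restriction $Z(F)\to Z(FK)$ is fully faithful, then $\Lift(F)\to\Lift(FK)$ is bijective.
\end{corollary}

\begin{proof}
By (\ref{paste}), this map is restriction followed by composition with the fixed isomorphism $Fj_K$. A fully faithful monoidal functor induces bijections on monoidal natural isomorphisms.
\end{proof}

We will study higher transformations by viewing them as functors. For an object $S$ of a presentably symmetric monoidal $\U$, let $\Sigma S$ be the free $\U$-category on the graph with two vertices and one edge labelled $S$. A functor $\Sigma S\to E$ is a triple $(a,b,f)$ with $a,b\in E$ and $f:S\to E(a,b)$. The following formula is the usual description of an arrow category.

\begin{lemma}\label{arrow}
The hom object from $(a,b,f)$ to $(a',b',f')$ in $\Fun(\Sigma S,E)$ is
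$$
E(a,a')\times_{\Hom_\U(S,E(a,b'))}E(b,b'),
$$
naturally in $S$.
\end{lemma}

\begin{proof}
Let $M:=\PP_\U(E)$, and let $Q$ be the internal hom from $\PP_\U(\Sigma S)$ to $M$ in $\U$-modules. By Theorem~\ref{rz}(ii)--(iii), $\Fun(\Sigma S,E)$ is the full $\U$-subcategory of $Q$ on the morphisms that preserve markings. By Theorem~\ref{rz}(ii), morphisms from $\PP_\U(\Sigma S)$ to any $\U$-module are triples $(a,b,aS\to b)$ in that module. Applying this to the modules of diagrams $\Delta^i\to M$ shows that $Q$ is the $\infty$-category of such triples in $M$. For $u\in\U$, the mapping space from $(a,b,f)u$ to $(a',b',f')$ is therefore
$$
\Map(au,a')\times_{\Map(aSu,b')}\Map(bu,b').
$$
The object in the statement represents this functor of $u$.
\end{proof}

Suppose that $E\in\V_n$, $S\in\V_{n-1}$, and $H=(a,b,f):\Sigma S\to E$. Put $Z(a):=\Omega_a^{n-1}E$. Applying $\Omega^{n-2}$ to the formula for the endomorphisms of $H$ gives
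\begin{equation}\label{comma}
Z(H)\simeq Z(a)\times_{Z(f)}Z(b).
\end{equation}
Here $Z(f)$ is the centralizer of a functor of linear $(n-1)$-categories. We write $\varnothing$ for an initial object.

\begin{lemma}\label{faithful}
Let $E$ be a linear $n$-category.
\begin{itemize}
\item[(i)] For $n\geq 1$, $S\in\V_{n-1}$ and $H:\Sigma S\to E$, the functor $Z(H)\to Z(H|_{\Sigma\varnothing})$ is faithful.
\item[(ii)] For $n\geq 2$, $S\in\V_{n-2}$ and $H:\Sigma^2S\to E$, the functor $Z(H)\to Z(H|_{\Sigma^2\varnothing})$ is fully faithful.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $n=1$, the functor is $\Fun(\Sigma S,E)\to E\times E$. It is faithful by Lemma~\ref{arrow}, since a fiber product of $\k$-modules is a submodule of the product. For $n\geq 2$, it is the projection from (\ref{comma}) to $Z(a)\times Z(b)$.

(ii) Write $H=(a,b,f)$ with $f:\Sigma S\to E(a,b)$. By (\ref{comma}), a morphism in $Z(H)$ is a pair of morphisms in $Z(a)$ and $Z(b)$ that makes a square in $Z(f)$ commute. A morphism between the restricted objects is a pair such that the image of this square in $Z(f|_{\Sigma\varnothing})$ commutes. The two conditions are equivalent by (i) in dimension $n-1$.
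\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}(ii)]
Put $E':=\Fun_\G(N,N')$ and $E:=\Fun(C,C')$. For $T\in\V_n$, a functor $H:T\to E$ is the same as a functor $T\otimes C\to C'$, and the two have the same centralizer. Lifts of the first to $E'$ are lifts of the second to a module map. By Lemma~\ref{faithful}(ii) and Corollary~\ref{restrict}, the square
$$
\begin{CD}
\Map(\Sigma^2S,E')@>>>\Map(\Sigma^2\varnothing,E')\\
@VVV@VVV\\
\Map(\Sigma^2S,E)@>>>\Map(\Sigma^2\varnothing,E)
\end{CD}
$$
induces equivalences on vertical fibers for every $S\in\V_{n-2}$, so it is a pullback. The horizontal fibers are the spaces of maps from $S$ to the hom objects between two parallel 1-morphisms. By the Yoneda lemma, $E'\to E$ induces equivalences on all such hom objects. This proves the full faithfulness.

Now take lifts $(F,j_F)$ and $(G,j_G)$ and a transformation $x:F\Rightarrow G$. View $x$ as a functor $H:\Sigma\unit\to E$. By (\ref{comma}), an object of $Z(H)$ is a pair $z\in Z(F)$, $z'\in Z(G)$ with an isomorphism $x\,z\cong z'x$ in $Z(x)$. The module structures on $C'$ and on $\Sigma\unit\otimes C$ give two monoidal functors $\G\to Z(H)$. Restricting along the two module maps $C\to\Sigma\unit\otimes C$ identifies their projections with $(\Phi'F,\Phi'G)$ and $(F\Phi,G\Phi)$. So their values at $g\in\G$ provide the vertical isomorphisms in the following square in $Z(x)$:
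\begin{equation}\label{square}
\begin{CD}
x\,(\Phi'(g)F)@>x\,j_F>>x\,(F\Phi(g))\\
@V\cong VV@VV\cong V\\
(\Phi'(g)G)\,x@>>j_G\,x>(G\Phi(g))\,x.
\end{CD}
\end{equation}
By Lemma~\ref{lifts}, $x$ lifts to a 1-morphism $(F,j_F)\to(G,j_G)$ if and only if $(j_F,j_G)$ comes from a monoidal natural isomorphism between these two functors to $Z(H)$. The square says that its component at $g$ is a morphism in $Z(H)$. Naturality and monoidality are then automatic, since $Z(H)\to Z(F)\times Z(G)$ is faithful and monoidal.
\end{proof}

\begin{corollary}\label{center}
Suppose that $\G$ is a linear category with duals, and $A$ is a tensored $\G$-graded $n$-category. The forgetful functor
$$
\Omega^{n-1}_{\id}\Fun(A,A)\to Z(\underline{A})
$$
is fully faithful if $n=2$, and it is an equivalence if $n\geq 3$.
\end{corollary}

\begin{proof}
By Theorems~\ref{main}(iii) and \ref{explicit}(ii), the functor obtained after taking $\Omega$ once is fully faithful. A fully faithful functor induces an equivalence on the endomorphisms of any object.
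\end{proof}

\begin{remark}
The functor need not be an equivalence for $n=2$; see also \cite{KZ}. Take $A$ to have one object, with endomorphisms the monoidal supercategory of finite-dimensional superspaces over a field of characteristic not 2. The parity automorphism is a half-braiding on the unit of $\underline{A}$ that does not commute with odd maps.
\end{remark}

\section{Fermions}

Let $\Sg$ be the linearization of the discrete monoidal category $\Z/2=\{\unit,p\}$, with symmetry determined by $c_{p,p}=-1$. Presheaves on $\Sg$ are $\Z/2$-graded $\k$-modules, and Day convolution is their tensor product with the Koszul sign rule. So $\Sg$-graded $n$-categories are $n$-supercategories. The category $\Sg$ has duals. A tensor of $a$ by $p$ is an odd morphism $a\to a'$ that induces bijections $\Hom(a',b)\to\Hom(a,b)$ for all $b$, that is, an odd isomorphism. By Theorem~\ref{main}(iii), the tensored $n$-supercategories are thus the $\Pi$-complete ones. The next lemma is well known.

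\begin{lemma}\label{fermion}
For a braided linear category $Z$, the groupoid of braided linear functors $\Sg\to Z$ is equivalent to the groupoid of fermions in $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z$ is strict and that monoidal functors preserve units strictly. A monoidal functor from $\Sg$ to any strict linear monoidal category is then a pair $(\pi,\xi:\pi\otimes\pi\cong\unit)$ with $\xi\otimes 1_\pi=1_\pi\otimes\xi$. A monoidal isomorphism $(\pi',\xi')\to(\pi,\xi)$ is an isomorphism $j:\pi'\to\pi$ such that
\begin{equation}\label{jj}
\xi\circ(j\otimes j)=\xi'.
\end{equation}
The functor is braided if and only if $c_{\pi,\pi}=-1$. It remains to see that every fermion satisfies $\xi\otimes 1_\pi=1_\pi\otimes\xi$. The hexagon axiom gives $c_{\pi,\pi\otimes\pi}=1$, while naturality gives $(\xi\otimes 1_\pi)\circ c_{\pi,\pi\otimes\pi}=1_\pi\otimes\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{super}]
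Apply Theorem~\ref{main} with $\G=\Sg$ and $m=\infty$, and set $A_\pi:=D_nL_nA$. This is the required left adjoint. It replaces each top hom category by the full subcategory of its presheaves on the objects $y(a)$ and $y(a)p$, which is the $\Pi$-envelope of \cite[Definition 1.10]{BE}. If $A'=D_nN'$, then
$$
\Map(T\otimes A,A')\simeq\Map(L_nT\otimes L_nA,N')
$$
for every $n$-supercategory $T$, since $L_n$ is symmetric monoidal. As $L_n$ inverts $A\to A_\pi$, this proves (i).

Part (ii) follows from Theorem~\ref{main}(i), the first assertion of Theorem~\ref{explicit}, and Lemma~\ref{fermion}. Part (iii) follows from Theorem~\ref{main}(ii), Theorem~\ref{explicit}(i) and (\ref{jj}). Part (iv) follows from Theorems~\ref{main}(iii) and \ref{explicit}(ii), since (\ref{square}) is automatic for $g=\unit$.
\end{proof}

\begin{corollary}\label{monoidal}
Let $n,r\geq 1$, and let $C$ be an $\E_r$-monoidal linear $n$-category. The space of $\Pi$-complete $\E_r$-monoidal $n$-supercategories $A$ with an $\E_r$-monoidal equivalence $\underline{A}\simeq C$ is the groupoid of fermions in $Z(\B^rC)$.
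\end{corollary}

\begin{proof}
By (\ref{loop}), the functor $\Omega^r$ identifies $\E_r$-monoidal $n$-categories with the pointed $(n+r)$-categories in which any two parallel cells of dimension less than $r$ are equivalent. This holds in both the linear and the super settings. Passing to the underlying linear category commutes with $\Omega^r$, and it changes neither the space of objects nor this condition. Also $\B^rA$ is $\Pi$-complete if and only if $A$ is. So the result is Theorem~\ref{super}(ii) in dimension $n+r$.
\end{proof}

For $(n,r)=(1,1)$ this gives the monoidal $\Pi$-categories of \cite[Theorem 1.15]{BE}. The cases $(1,2)$, $(2,1)$ and $(2,2)$ describe braided monoidal supercategories, monoidal 2-supercategories and braided monoidal 2-supercategories.

\begin{example}
To add a $\Z$-grading as in \cite[Section 6]{BE}, take $\G$ to be the linearization of $\Z\oplus\Z/2$, with signs coming from the second summand. A braided functor out of a product is a pair of braided functors whose images centralize each other. So, for $n\geq 2$, a graded $n$-supercategory with all degree and parity shifts is the same as a linear $n$-category $C$ with a fermion $(\pi,\xi)$ and an invertible object $q$ in $Z(C)$ such that
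$$
c_{q,q}=1,\qquad c_{\pi,q}\circ c_{q,\pi}=1.
$$
For $n=2$ these are the conditions in \cite[Definition 6.14]{BE}. For $n\geq 3$ the second one is automatic.
\end{example}

\begin{thebibliography}{KYZZ}
\bibitem[Do]{Do}
M. Doni,
$\mathrm{LMod}_R(\mathcal V)$-enriched $\infty$-categories are left $R$-module objects of $\mathcal{C}at^{\mathcal V}$ and $\mathcal{C}at^{\mathcal V}$-enriched $\infty$-functors;
\arxiv{2406.15884}.
\end{thebibliography}

\end{document}
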